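\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Zarankiewicz Bounds for Intersection Hypergraphs of Pseudo-Discs and Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric hypergraph Zarankiewicz problem asks how many hyperedges the intersection hypergraph of $r$ families of $n$ objects can have if it contains no $K^r_{t,\ldots,t}$. For $y$-monotone pseudo-discs, Chan, Keller and Smorodinsky proved the bound $O_r(tn^{r-1}(\log n)^{r-2})$ and conjectured that the answer is $O_r(tn^{r-1})$.

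We prove this conjecture, with no monotonicity assumption and with a constant polynomial in $r$. The result extends to a sharp bound for arbitrary part sizes and an arbitrary forbidden $K^r_{t_1,\ldots,t_r}$. It suffices that each family on its own consists of pseudo-discs, provided that the regions are convex or that any two boundaries cross a bounded number of times. Without such a proviso, every $r$-partite hypergraph arises when $r\ge3$. For axis-parallel boxes in $\R^d$, we improve the known upper bound by replacing $\log n$ with $\log(n/t)$, which determines the order of magnitude for all $2\le t\le n$.

The main tool is a lopsided Zarankiewicz theorem for two families of pseudo-discs in which one of the two constants is arbitrarily close to $1$. The proofs use shallow packings, planar separators, and a topological clipping lemma.
\end{abstract}

\section{Introduction}

\subsection{Background}

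\noindent\textbf{Zarankiewicz's problem for intersection graphs.}
By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, a $K_{t,t}$-free graph on $n$ vertices has $O(n^{2-1/t})$ edges. Graphs that come from geometry often obey much stronger bounds. A basic example is given by \emph{families of pseudo-discs}, that is, families of closed Jordan regions in which any two boundaries have at most two common points. A region is \emph{$y$-monotone} if it meets each vertical line in a connected, possibly empty, set.

Chan and Har-Peled~\cite{CH23} proved a near-linear bound for $K_{t,t}$-free incidence graphs of points and $y$-monotone pseudo-discs. For bipartite intersection graphs of two families of $n$ pseudo-discs, Keller and Smorodinsky~\cite{KS24} proved the bound $O(t^6n)$. Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST25} reduced it to $O(tn)$ in the $y$-monotone case.

\medskip\noindent\textbf{Zarankiewicz's problem for intersection hypergraphs.}
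The \emph{intersection hypergraph} $H$ of families $A_1,\ldots,A_r$ has these families as its parts. Its hyperedge set $\E(H)$ consists of the tuples in $A_1\times\cdots\times A_r$ whose members have a common point. Suppose that all parts have size $n$ and that $H$ is $K^r_{t,\ldots,t}$-free. A theorem of Erd\H{o}s~\cite{Erd64} gives $|\E(H)|=O_{r,t}(n^{r-1/t^{r-1}})$, and better bounds are known for semialgebraic and semilinear hypergraphs~\cite{BCSTT21,Do18,TY24}. In the other direction, $K^r_{t-1,n,\ldots,n}$ has $(t-1)n^{r-1}$ hyperedges and is realized by discs and by boxes.

Chan, Keller and Smorodinsky~\cite{CKS} came within polylogarithmic factors of this lower bound in two settings. When $A_1\cup\cdots\cup A_r$ is a family of $y$-monotone pseudo-discs, they proved
\[
|\E(H)|=O_r\big(tn^{r-1}(\log n)^{r-2}\big),
\]
and conjectured that the logarithmic factor is unnecessary. For axis-parallel boxes in general position in $\R^d$ and $r,t,d\ge2$, they proved
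\begin{equation}\label{eq:CKS}
|\E(H)|=O_{r,d}\big(tn^{r-1}f_d(n)\big),\qquad\text{where } f_d(x)=\Big(\frac{\log x}{\log\log x}\Big)^{d-1}\quad(x\ge16).
\end{equation}
More recently, Chao, Dong, Liu, Shu and Wang~\cite{CDLSW26} considered degenerate boxes with prescribed directions, and characterized the directions for which the answer is $\Theta_r(tn^{r-1})$. We know of no improvement of either bound of~\cite{CKS}.

\subsection{Our results}

A finite collection of Jordan regions is in \emph{general position} if any two boundaries have finitely many common points, they cross at each of these, and no point lies on three boundaries. (Tangencies are discussed in Remark~\ref{rem:touch}.)

\medskip\noindent\textbf{Intersection hypergraphs of pseudo-discs.}
We prove the conjecture of~\cite{CKS} for arbitrary pseudo-discs.

\begin{theorem}\label{thm:main}
Let $r,t\ge2$, and let $A_1,\ldots,A_r$ be families of size $n$ whose union is a family of pseudo-discs in general position. If their intersection hypergraph $H$ is $K^r_{t,\ldots,t}$-free, then
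\[
|\E(H)|\le r^{O(1)}\,(t-1)\,n^{r-1}.
\]
\end{theorem}

For each $r$, this is sharp up to a constant factor throughout the range $2\le t\le n$. It is a special case of the following theorem, in which regions from different families may cross more than twice.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $r,s\ge2$, let $A_i$ be a family of $n_i$ pseudo-discs for $1\le i\le r$, and let $A_1\cup\cdots\cup A_r$ be in general position. Assume that
\begin{enumerate}
\item[(i)] any two boundaries cross at most $s$ times, or
\item[(ii)] all the regions are convex (in which case put $s=2$).
\end{enumerate}
If the intersection hypergraph $H$ contains no $K^r_{t_1,\ldots,t_r}$ with $t_i$ vertices in $A_i$, then
\[
|\E(H)|\le (rs)^{C}\; n_1\cdots n_r\;\max_{i}\frac{t_i-1}{n_i}.
\]
\end{theorem}

For all $1\le t_i\le n_i$, this is sharp up to the factor $(rs)^C$: let $t_i-1$ members of the maximizing family and all members of the other families share a point, and isolate the rest. Case~(ii) includes homothets of $r$ unrelated convex bodies. For $r=2$ neither (i) nor (ii) is needed (Theorem~\ref{thm:lop}), so we also improve the bound $O(t^6n)$ of~\cite{KS24} to $O(tn)$.

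The outline of the proof comes from~\cite{CKS}: represent hyperedges by points, apply a lopsided incidence bound, and clip the remaining families to a common intersection. It was pointed out there that an optimal lopsided bound would imply the conjecture. We prove such a bound in a form that loses only a factor $1-1/r$ at each application. We then clip just once, to a region chosen so that a typical set breaks into few pieces.

The next proposition shows that the assumption `(i) or (ii)' cannot be dropped for $r\ge3$, and that the factor in Theorem~\ref{thm:general} must be at least polynomial in each of $r$ and $s$. It also shows that the constant in Theorem~\ref{thm:main} cannot be absolute, even for discs.

\begin{proposition}\label{prop:lower}
Let $r\ge3$.
\begin{enumerate}
\item[(a)] Every $r$-partite $r$-uniform hypergraph with $m\ge1$ hyperedges is the intersection hypergraph of $r$ families, each consisting of pairwise disjoint $y$-monotone polygons, that satisfy~(i) with $s=O(m)$. Hence the factor in Theorem~\ref{thm:general} must be $\Omega(s^{2/9})$, already for $r=3$ and $t_1=t_2=t_3=2$.
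\item[(b)] For $2\le t\le n$, there are $r$ families of $n$ pseudo-discs that satisfy~(i) with $s=O(1)$, and whose intersection hypergraph is $K^r_{t,\ldots,t}$-free and has $n^r-(n-t+1)^r$ hyperedges.
\item[(c)] For large $r$, there are $n,t\geq 2$ and $r$ families of $n$ Euclidean discs whose intersection hypergraph is $K^r_{t,\ldots,t}$-free and has $\Omega\big(\frac{\log r}{(\log\log r)^2}\,tn^{r-1}\big)$ hyperedges.
\end{enumerate}
\end{proposition}

We do not determine the exact growth in $r$. In particular, we leave open whether the constant in Theorem~\ref{thm:main} is polylogarithmic.

\medskip\noindent\textbf{Intersection hypergraphs of axis-parallel boxes.}
The known lower bound for boxes is a blow-up of a $K_{2,2}$-free configuration of size about $n/t$. It therefore involves $\log(n/t)$ (see~\cite[Section~1.3]{HMST25}), and it matches~\eqref{eq:CKS} only for $t\le n^{1-\Omega(1)}$. We close the remaining gap by improving the upper bound.

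\begin{theorem}\label{thm:boxes}
Let $r,d\ge2$ and $2\le t\le n$. The largest number of hyperedges in a $K^r_{t,\ldots,t}$-free intersection hypergraph of $r$ families of $n$ axis-parallel boxes in $\R^d$ is
\[
\Theta_{r,d}\big(tn^{r-1}f_d(16n/t)\big).
\]
\end{theorem}

The proof compresses the configuration to one of size $(n/t)^{O(d)}$, up to a constant factor, and applies~\eqref{eq:CKS} to it.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:pd} treats pseudo-discs, and Section~\ref{sec:box} treats boxes. Two planar lemmas are proved in the appendix.

\section{Intersection Hypergraphs of Pseudo-Discs}\label{sec:pd}

We prove the lopsided theorem in Section~\ref{sec:lop}, deduce Theorem~\ref{thm:general} in Section~\ref{sec:proof}, and give the constructions in Section~\ref{sec:lower}. All implied constants in this section are absolute. The \emph{density} of a partite graph or hypergraph is its number of edges divided by the product of its part sizes.

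We use two standard reductions. First, regions in general position can be made polygonal by a homeomorphism of the plane. Second, each region can be replaced by any number of \emph{copies}, by which we mean nested slight enlargements with disjoint boundaries. This can be done so that general position is kept, copies of distinct regions cross as often as their originals, and a set of copies has a common point exactly when the originals do. In particular, we may allow multisets.

Giving all members of a family equally many copies does not change the density, and an $x$-fraction of the copies comes from at least an $x$-fraction of the originals. So, in statements that involve only densities and relative sizes, we may assume that the families have the same size, and that this size is as large as we wish.

\subsection{A lopsided theorem for two families of pseudo-discs}\label{sec:lop}

In this subsection, $A$ and $B$ are finite families of pseudo-discs whose union is in general position, and $G$ is their bipartite intersection graph. A member of $A$ may cross a member of $B$ any number of times.

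\begin{theorem}\label{thm:lop}
There is an absolute constant $C_0$ such that the following holds for $0<\eta\le1/2$. If $G$ has density $\eps>0$, then it contains a biclique with sides $S\subseteq A$ and $T\subseteq B$, where
\[
|S|\ge(1-\eta)\,\eps|A|\qquad\text{and}\qquad |T|\ge\eta^{C_0}\eps|B|.
\]
\end{theorem}

Consequently, if $G$ has no $K_{u,t}$ with $u$ vertices in $A$, then
\[
|E(G)|\le\max\Big\{\tfrac{1}{1-\eta}(u-1)|B|,\ \eta^{-C_0}(t-1)|A|\Big\}.
\]
The theorem also applies when $A$ is a multiset of points, as points can be replaced by tiny discs.

For $y$-monotone regions, and with unspecified constants on both sides, such a statement follows from~\cite[Theorem~1.6]{HMST25} by the copying reduction above. The work below removes monotonicity and achieves the factor $1-\eta$. As in~\cite{HMST25}, we first locate a dense subgraph and then find a biclique in it. We locate it by a packing argument, which captures almost a whole neighbourhood.

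\subsubsection{Bicliques in dense graphs}

We need a cutting lemma for curves that are not monotone. Given a set $\Gamma$ of curves and a finite union $R$ of segments and points, let
\[
\kappa(R)=\sum_{\gamma\in\Gamma}\#\{\text{connected components of }\gamma\cap R\}.
\]

\begin{lemma}\label{lem:cut}
Let $\Gamma$ be a set of $L$ polygonal Jordan curves in general position, any two of which cross at most $s$ times, where $s\geq 2$. Let $0<\theta\le1$, with $\theta L$ larger than a suitable absolute constant. Then any finite point set can be covered by $O(s/\theta^2)$ connected sets $R$, each a finite union of segments with $\kappa(R)\le\theta L$.
\end{lemma}

This is a weak form of a recent cutting lemma of Suk and Zhou~\cite[Theorem~1.2]{SZ26}. Appendix~\ref{app} gives a short derivation from Frederickson's theorem. We also use the following result.

\begin{theorem}[{\cite[Theorem~1.2]{HMST25}}]\label{thm:HMST}
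Let $\Gamma_1,\Gamma_2$ be families of $N$ simple curves each, in general position, such that any two curves of the same family cross at most $k$ times. If at least $cN^2$ pairs in $\Gamma_1\times\Gamma_2$ intersect, then the bipartite intersection graph contains a biclique with both sides of size $\Omega_{k,c}(N)$.
\end{theorem}

\begin{lemma}\label{lem:dense}
There is an absolute constant $0<c_0<1$ such that if $G$ has density at least $1/2$, then it contains a biclique with sides $S\subseteq A$, $T\subseteq B$, where $|S|\ge c_0|A|$ and $|T|\ge c_0|B|$.
\end{lemma}

\begin{proof}
We may assume that $|A|=|B|=N$ is large. If $a\in A$ meets $b\in B$, then their boundaries cross, or $a\subset b$, or $b\subset a$. One of these alternatives holds for at least $N^2/6$ pairs. If it is the first, delete from each boundary a short arc free of crossings, and apply Theorem~\ref{thm:HMST} with $k=2$.

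By symmetry, it remains to treat the case that $a\subset b$ for at least $N^2/6$ pairs. Choose a point $p_a$ in each $a\in A$. Apply Lemma~\ref{lem:cut} to these points and the boundaries of the members of $B$, with $\theta=1/12$. Among the resulting $K=O(1)$ sets, let $R(a)$ be one that contains $p_a$. At most $N^2/12$ pairs $(a,b)$ have $R(a)\cap\partial b\ne\emptyset$. Since $R(a)$ is connected, at least $N^2/12$ pairs have $R(a)\subset b$. Hence, for some $R$, the sets $S=\{a:R(a)=R\}$ and $T=\{b:R\subset b\}$ satisfy $|S||T|\ge N^2/(12K)$. They span a biclique, and each has size at least $N/(12K)$.
\end{proof}

\subsubsection{Vertices with almost equal neighbourhoods}

Let $\Nb(v)$ denote the neighbourhood of a vertex $v$. We combine a theorem of Keszegh with a special case of the shallow packing lemma of Dutta, Ezra and Ghosh.

\begin{theorem}[\cite{Kes20}]\label{thm:Kes}
The set system $\{\Nb(b):b\in B\}$ on $A$ has VC-dimension at most $4$. For $\ell\ge1$, it has $O(|A|\ell^3)$ distinct sets of size at most $\ell$.
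\end{theorem}

\begin{theorem}[\cite{DEG16}; see also~\cite{Mus16}]\label{thm:pack}
Let $\mathcal P$ be a set system of VC-dimension at most $4$ on $n$ elements. Suppose that, for all $m,\ell\ge1$, it has $O(m\ell^3)$ traces of size at most $\ell$ on any $m$ elements. Let $1\le\delta\le k\le n$. If all sets in $\mathcal P$ have size at most $k$, and any two have symmetric difference larger than $\delta$, then $|\mathcal P|=O(nk^3/\delta^4)$.
\end{theorem}

\begin{lemma}\label{lem:twins}
There is an absolute constant $0<c_1<1$ with the following property. Let $1\le\delta\le k$, and let $B'\subseteq B$ be a non-empty set of vertices with degrees in $[\delta,k]$. Then for some $b_0\in B'$, at least
$c_1|B'|\delta^4/(k^3|A|)$
vertices $b\in B'$ satisfy $|\Nb(b)\triangle\Nb(b_0)|\le\delta$.
\end{lemma}

\begin{proof}
We may assume $k\le|A|$. Take a maximal subset of $B'$ whose neighbourhoods pairwise differ in more than $\delta$ elements. Theorem~\ref{thm:Kes} applies to every subfamily of $A$, so by Theorem~\ref{thm:pack} this subset has size $O(|A|k^3/\delta^4)$. By maximality, the neighbourhood of each vertex of $B'$ is within $\delta$ of one of the chosen neighbourhoods. The claim follows by averaging.
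\end{proof}

\subsubsection{Completing the proof of Theorem~\ref{thm:lop}}

\begin{proof}[Proof of Theorem~\ref{thm:lop}]
Put $\zeta=\eta/3$ and $M=2048/(c_0c_1)$. We may assume that $|A|=|B|=N$ and $\zeta\eps N\ge4$. Choose $X\subseteq A$ and $Y\subseteq B$, not both empty, that maximize
\[
D=\frac{e(X,Y)}{\zeta|X|+|Y|},
\]
where $e(X,Y)$ counts the edges between them. Comparison with $(A,B)$ gives $D\ge(1-\zeta)\eps N$. From now on we work in the graph induced by $X$ and $Y$. Deleting a vertex cannot increase the ratio, so all degrees in $X$ are at least $\zeta D$, and all degrees in $Y$ are at least $D$.

It suffices to find a biclique with $|S|\ge(1-2\zeta)D$ and $|T|\ge\zeta^{O(1)}D$.

\medskip\noindent\textbf{Case A: $\zeta|X|>M|Y|$.}
Here $e(X,Y)\le2\zeta D|X|$, so at least half of the vertices of $X$ have degree at most $4\zeta D$. Apply Lemma~\ref{lem:twins} to these vertices, with the sides exchanged, $k=4\zeta D$ and $\delta=\zeta D/2$. We obtain $x_0\in X$ and a set $S_0\subseteq X$ of size
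\[
|S_0|\ge\frac{c_1\zeta D|X|}{2048\,|Y|}\ge\frac{D}{c_0},
\]
each member of which misses at most $\zeta D/2$ vertices of $T_0=\Nb(x_0)$. As $|T_0|\ge\zeta D$, the density between $S_0$ and $T_0$ is at least $1/2$. Lemma~\ref{lem:dense} gives a biclique with $|S|\ge D$ and $|T|\ge c_0\zeta D$.

\medskip\noindent\textbf{Case B: $\zeta|X|\le M|Y|$.}
Here $e(X,Y)\le(M+1)D|Y|$, so at least half of the vertices of $Y$ have degree at most $k=2(M+1)D$. Lemma~\ref{lem:twins}, with $\delta=\zeta D$, gives $y_0\in Y$ and a set $T_0\subseteq Y$ of size
\[
|T_0|=\Omega\big(\zeta^4D|Y|/|X|\big)=\Omega(\zeta^5D),
\]
each member of which misses at most $\zeta D\le\zeta|S_0|$ vertices of $S_0=\Nb(y_0)$.

We maintain sets $J\subseteq S_0$ and $T\subseteq T_0$ such that $S_0\setminus J$ and $T$ span a biclique, starting from $J=S_0$ and $T=T_0$. As long as $|J|>2\zeta|S_0|$, the density between $J$ and $T$ is at least $1/2$. Lemma~\ref{lem:dense} then gives a biclique with sides $J'\subseteq J$ and $T'\subseteq T$, and we replace $(J,T)$ by $(J\setminus J',T')$.

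Each round multiplies $|J|$ by at most $1-c_0$ and $|T|$ by at least $c_0$. The process therefore stops after $O(\log(1/\zeta))$ rounds. At that point $S=S_0\setminus J$ has size at least $(1-2\zeta)D$, and $|T|\ge\zeta^{O(1)}D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

The intersection of a pseudo-disc with an unrelated Jordan region may be disconnected. The following lemma, proved in Appendix~\ref{app}, says that its components still behave like pseudo-discs. It extends the clipping step of~\cite{CKS}, where the clipping region is an intersection of members of the same family.

\begin{lemma}\label{lem:clip}
Let $F$ be a finite family of Jordan regions, each of which meets a Jordan region $U$, with $F\cup\{U\}$ in general position. For each $a\in F$, choose a connected component $a'$ of $a\cap U$. Then there are Jordan regions $\hat a$, $a\in F$, in general position, such that for all distinct $a,b\in F$:
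\begin{enumerate}
\item $\hat a\cap\hat b\ne\emptyset$ if and only if $a'\cap b'\ne\emptyset$;
\item if $\partial a$ and $\partial b$ cross at most twice, then so do $\partial\hat a$ and $\partial\hat b$.
\end{enumerate}
\end{lemma}

We prove Theorem~\ref{thm:general} in the following form.

\begin{theorem}[Density form of Theorem~\ref{thm:general}]\label{thm:density}
Let $A_1,\ldots,A_r$ satisfy the geometric assumptions of Theorem~\ref{thm:general}, and let $H$ have density $\eps>0$. Then there are $B_i\subseteq A_i$ with $|B_i|\ge(rs)^{-C}\eps n_i$, such that $B_1\times\cdots\times B_r\subseteq\E(H)$.
\end{theorem}

If $H$ contains no $K^r_{t_1,\ldots,t_r}$, then $|B_i|\le t_i-1$ for some $i$. This gives Theorem~\ref{thm:general}, and hence Theorem~\ref{thm:main}.

\begin{proof}
For $r=2$, apply Theorem~\ref{thm:lop} with $\eta=1/2$. So let $r\ge3$, and put $\eps_1=\eps/(r^2s)$.

\medskip\noindent\textbf{Step 1: Choosing witness points.}
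We claim that, after renumbering the families, we can assign a \emph{witness} $w(a,b)\in a\cap b$ to some of the pairs $(a,b)\in A_1\times A_2$, so that
\begin{equation}\label{eq:witness}
w(a_1,a_2)\in a_3\cap\cdots\cap a_r\quad\text{for at least an $\eps_1$-fraction of all tuples }(a_1,\ldots,a_r).
\end{equation}

In case~(i), mark a point on each boundary. For each pair of regions from different families, list the crossings of their boundaries and their two marked points. The list has at most $s+2$ entries. Let $(a_1,\ldots,a_r)$ be a hyperedge. The compact set $Q=\bigcap_i a_i$ meets some $\partial a_i$. Either $Q$ contains all of $\partial a_i$, including its marked point, or it contains a crossing of $\partial a_i$ with some $\partial a_j$. So $Q$ contains an entry from the list of one of the pairs $(a_i,a_j)$. There are at most $\binom r2(s+2)\le r^2s$ choices of $i,j$ and a position in the list, and the most frequent choice gives~\eqref{eq:witness}.

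In case~(ii), Helly's theorem implies that the lexicographically smallest point of $Q$ is the lexicographically smallest point of some $a_i\cap a_j$; see~\cite[Section~8.1]{Mat02}. Take this point as the witness of the pair, and choose the most frequent $i,j$.

\medskip\noindent\textbf{Step 2: Handling $A_3,\ldots,A_r$.}
We successively choose $T_k\subseteq A_k$ for $k=3,\ldots,r$. Let $Z_k$ be the intersection of all members of $T_3\cup\cdots\cup T_k$, with $Z_2=\R^2$. Let $p_k$ be the fraction of tuples $(a_1,a_2,a_{k+1},\ldots,a_r)$ for which $w(a_1,a_2)$ is defined and lies in $Z_k\cap a_{k+1}\cap\cdots\cap a_r$. By~\eqref{eq:witness}, $p_2\ge\eps_1$.

Given $Z_{k-1}$, form a multiset $P$ with one point for each tuple $(a_1,a_2,a_{k+1},\ldots,a_r)$. This point is $w(a_1,a_2)$ if the witness is defined and lies in $Z_{k-1}\cap a_{k+1}\cap\cdots\cap a_r$. Otherwise, it is a point outside all regions. The incidence graph of $P$ and $A_k$ has density $p_{k-1}$. By Theorem~\ref{thm:lop} with $\eta=1/r$, there is $T_k\subseteq A_k$ such that
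\[
|T_k|\ge r^{-C_0}p_{k-1}n_k\qquad\text{and}\qquad p_k\ge(1-1/r)p_{k-1}.
\]
Let $W\subseteq A_1\times A_2$ be the set of pairs whose witness lies in $Z_r$. Since $(1-1/r)^{r-2}\ge1/3$,
\begin{equation}\label{eq:W}
|W|\ge\tfrac13\eps_1n_1n_2\qquad\text{and}\qquad|T_k|\ge\tfrac13r^{-C_0}\eps_1n_k\quad(3\le k\le r).
\end{equation}

\medskip\noindent\textbf{Step 3: Choosing the clipping region.}
We construct a Jordan region $U$, a number $K=O(r^2s)$, and the following objects, where $a^*$ always denotes either $a$ or a copy of $a$.
\begin{enumerate}
\item[(P1)] Sets $B_k\subseteq T_k$ with $|B_k|\ge|T_k|/2$, for $3\le k\le r$, such that $U\subseteq c^*$ for all $c\in B_k$.
\item[(P2)] A component $a'$ of $a^*\cap U$, for some of the $a\in A_1\cup A_2$, such that $a'\cap b'\ne\emptyset$ for at least $|W|/(2K^3)$ pairs $(a,b)\in A_1\times A_2$. These regions $a^*$, together with $U$, are in general position.
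\end{enumerate}
In case~(ii), take $U=Z_r$, $B_k=T_k$, $a^*=a$ and $K=1$. Indeed, $Z_r$ is convex and, by general position, has non-empty interior, and every $a\cap Z_r$ is connected.

In case~(i), the set $a\cap Z_r$ may have many components, and we pass to a different region. For $a\in A_1\cup A_2$, let $\deg(a)$ be the number of pairs in $W$ that contain $a$, and discard the regions of degree $0$. Let $N$ be a large common multiple of $|W|,|T_3|,\ldots,|T_r|$. Take $N\deg(a)/|W|$ copies of each $a\in A_1\cup A_2$, and $N/|T_k|$ copies of each $c\in T_k$. This gives $rN$ regions.

Apply Lemma~\ref{lem:cut} to their boundaries and to the witnesses of $W$, with $\theta=1/(2r)$. We get $K=O(r^2s)$ connected sets. One of them, $R$, contains the witnesses of at least $|W|/K$ pairs of $W$, and it satisfies $\kappa(R)\le N/2$.

For each $k\ge3$, at least half of the $N$ copies of members of $T_k$ have boundary disjoint from $R$. Such a copy contains all witnesses of $W$, so it contains $R$ in its interior. Let $B_k$ consist of the regions $c\in T_k$ that have such a copy $c^*$. Let $U$ be a thin polygonal neighbourhood of $R$, in general position, with its holes filled in. This is a Jordan region. It lies in each $c^*$, because the complement of $c^*$ is connected and unbounded. This proves (P1).

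For $a\in A_1\cup A_2$, let $a^*$ be a copy for which the number $\lambda(a)$ of components of $\partial a^*\cap R$ is smallest. By the choice of multiplicities,
\[
\sum_{(a,b)\in W}\big(\lambda(a)+\lambda(b)\big)=\sum_a\deg(a)\lambda(a)\le\frac{|W|}{N}\,\kappa(R)\le\frac{|W|}2.
\]
Thus at most $|W|/(2K)$ pairs of $W$ have $\lambda(a)+\lambda(b)>K$. It follows that at least $|W|/(2K)$ pairs of $W$ have $w(a,b)\in R$ and $\lambda(a),\lambda(b)\le K$. Call these pairs \emph{good}.

Let $a$ belong to a good pair. As $R$ is connected, either $R\subseteq a^*$ or every component of $a^*\cap R$ meets $\partial a^*$. So $a^*\cap R$ has at most $K$ components, and at most $K$ components of $a^*\cap U$ meet $R$. Choose $a'$ uniformly among these components, independently for each $a$. For a good pair $(a,b)$, the witness lies in $a'\cap b'$ with probability at least $K^{-2}$. Hence some choice satisfies (P2).

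\medskip\noindent\textbf{Step 4: Handling $A_1$ and $A_2$.}
Apply Lemma~\ref{lem:clip} to the components in (P2). This yields two families of pseudo-discs, of sizes at most $n_1$ and $n_2$, with at least $m=|W|/(2K^3)$ intersecting pairs. By Theorem~\ref{thm:lop} with $\eta=1/2$, there are $B_1\subseteq A_1$ and $B_2\subseteq A_2$ with
\[
|B_1|\ge\frac{m}{2n_2},\qquad|B_2|\ge\frac{m}{2^{C_0}n_1},
\]
such that $a^*\cap b^*\cap U\ne\emptyset$ for all $a\in B_1$ and $b\in B_2$.

By (P1), the regions $a^*,b^*,c_3^*,\ldots,c_r^*$ have a common point whenever $c_k\in B_k$ for all $k\geq 3$. Hence so do their originals, and $B_1\times\cdots\times B_r\subseteq\E(H)$. Finally,~\eqref{eq:W} gives $|B_i|\ge(rs)^{-C}\eps n_i$ for all $i$, with an absolute constant $C$.
\end{proof}

\begin{remark}\label{rem:touch}
The definition of general position in~\cite{CKS} excludes only points on three boundaries. Theorem~\ref{thm:main} and Theorem~\ref{thm:general}(i) hold under that definition too, with $s$ bounding the number of common points of two boundaries. Indeed, where two regions from different families touch externally, push them into a double crossing. At every other tangency, pull the two boundaries apart. These local changes preserve $H$, keep each $A_i$ a family of pseudo-discs, and at most double $s$.
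\end{remark}

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

In each construction, general position is reached by slightly enlarging the sets. By compactness, this does not change the hypergraph.

\medskip\noindent\emph{Proof of (a).}
Label the vertices of each part by integers, and choose $\xi_1,\ldots,\xi_r\in\R$ linearly independent over $\mathbb Q$. With a tuple of vertices $j=(j_1,\ldots,j_r)$ associate the line
\[
\ell_j=\{(y-j_1\xi_1,\ldots,y-j_r\xi_r):y\in\R\}\subset\R^r.
\]
These lines are distinct and parallel. As $r\ge3$, there is a piecewise linear path $\phi=(\phi_1,\ldots,\phi_r):[0,1]\to\R^r$ with $O(m)$ pieces that meets $\ell_j$ exactly when $j$ is a hyperedge.

Represent vertex $v$ of part $i$ by the graph of $x\mapsto\phi_i(x)+v\xi_i$. Graphs from the same part are disjoint, and the graphs of a tuple $j$ have a common point exactly when $\phi$ meets $\ell_j$. Thicken the graphs to thin $y$-monotone polygons. All the graphs bend at the same $x$-coordinates, so any two boundaries cross $O(m)$ times.

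For the last assertion, the deletion method with edge probability $\Theta(n^{-3/7})$ gives a $K^3_{2,2,2}$-free hypergraph with parts of size $n$ and $m=\Theta(n^{18/7})$. Here $m/n^2=\Theta(m^{2/9})$.\qed

\medskip\noindent\emph{Proof of (b).}
For $1\le k\le r$, let $g_k(x)=\max\{0,1-|x-k|\}$ and
\[
c_k=\{(x,y):1\le x\le r,\ |y-g_k(x)|\le1/10\}.
\]
Each $c_k$ is a polygon with $O(1)$ sides. The point $(k,0)$ lies in $c_j$ for all $j\ne k$. No point lies in all $r$ polygons, since at each $x\in[1,r]$ some $g_k$ is at least $1/2$ and another vanishes.

Let $A_k$ consist of $n-t+1$ copies of $c_k$ and $t-1$ copies of a huge square. A tuple is a hyperedge exactly when it includes a square, which gives the stated count. Any $t$ members of $A_k$ include a copy of $c_k$, so there is no $K^r_{t,\ldots,t}$.\qed

\medskip\noindent\emph{Proof of (c).}
Let $h$ be the largest integer with $h^h\le r$, so that $h=\Theta(\log r/\log\log r)$. Put $n=h^h$ and $t=\lceil 2n(\ln h)/h\rceil$. Place the $n$ leaves of the complete $h$-ary tree of height $h$ on a circle, in their natural order, and let $A_1$ consist of tiny discs around them.

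The leaves below a non-root node $u$ are consecutive on the circle. So there is a disc $D_u$ that avoids their tiny discs and contains all the others. For each internal node $v$, form a family consisting of $n/h$ copies of $D_u$ for each child $u$ of $v$. Add families of $n$ huge discs until there are $r$ families.

A leaf can be excluded only by the families of its $h$ ancestors, and in each of them it is excluded by a $1/h$-fraction of the members. So there are $(1-1/h)^hn^r\ge n^r/4$ hyperedges, which is $\Omega(tn^{r-1}h/\log h)$.

Now choose $t$ members from the family of each internal node. They exclude at least $th/n\ge2\ln h$ children of that node. At most $(h-2\ln h)^h\le n/h^2<t$ leaves survive all the exclusions. Hence there is no $K^r_{t,\ldots,t}$.\qed

\section{Intersection Hypergraphs of Axis-Parallel Boxes}\label{sec:box}

Here we prove Theorem~\ref{thm:boxes}. Implied constants in this section may depend on $r$ and $d$.

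\begin{proof}[Proof of the upper bound]
Put $\tau=t/n$, and let $\eps$ be the density of the hypergraph. We must show that $\eps=O(\tau f_d(16/\tau))$, and we may assume $\eps\ge\tau$. After enlarging the boxes slightly, the $2rn$ endpoints of their projections on each axis are distinct.

\medskip\noindent\textbf{Step 1: Reducing the number of types.}
On each axis, split the endpoints into $O(1/\tau)$ consecutive blocks of size at most $b=\lceil t/(2r^2d)\rceil$. Two boxes \emph{collide} if they have endpoints in a common block. A box collides with at most $2d(b-1)\le t/r^2$ others. Hence at most $tn^{r-1}/2\le\eps n^r/2$ hyperedges contain a colliding pair.

Colour each block independently and uniformly with one of $1,\ldots,r$. Keep a box of $A_i$ only if all its endpoints lie in blocks of colour $i$. A hyperedge without collisions survives with probability at least $r^{-2dr}$. Fix a colouring for which at least $c\eps n^r$ hyperedges survive, where $c=r^{-2dr}/2$.

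The \emph{type} of a box is the list of the $2d$ blocks that contain its endpoints. There are $Q=O(\tau^{-2d})$ types. Surviving boxes from different families never collide, so their types determine whether they meet. Pairwise intersecting boxes have a common point. Thus, whether a tuple of surviving boxes is a hyperedge depends only on their types.

\medskip\noindent\textbf{Step 2: Reducing the multiplicities.}
Let $g=\lceil ct/(2rQ)\rceil$, so that $g<t$. In each family, discard at most $g-1$ boxes of each type, so that all multiplicities become divisible by $g$. This destroys at most $rQ(g-1)n^{r-1}\le c\eps n^r/2$ hyperedges. Next, keep exactly a $1/g$-fraction of the boxes of each type in each family. Finally, add isolated boxes until every family has size $n^*=\lceil16n/g\rceil=O(\tau^{-2d-1})$.

The new hypergraph has at least $\frac c2\eps(n/g)^r$ hyperedges. It is $K^r_{t^*,\ldots,t^*}$-free for $t^*=\lceil t/g\rceil$, since each retained box stands for $g$ boxes of the same type. As $2\le t^*\le2t/g$, the bound~\eqref{eq:CKS}, which is~\cite[Theorem~1.1]{CKS}, gives
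\[
\tfrac c2\,\eps\,(n/g)^r=O\big((t/g)(n/g)^{r-1}f_d(n^*)\big).
\]
Therefore $\eps=O(\tau f_d(n^*))=O(\tau f_d(16/\tau))$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We recall the known construction~\cite{CKS,HMST25}. Let $m=\lfloor n/(t-1)\rfloor$. There are $m$ points and $m$ boxes in $\R^d$ whose incidence graph is $K_{2,2}$-free and has $\Omega(mf_d(16m))$ edges; see~\cite{Cha90}, \cite[Appendix~B]{CH23} and~\cite{Tom23}. Replace the points by tiny boxes, take $t-1$ copies of every box, and pad both families to size $n$ with isolated boxes. Add $r-2$ families of $n$ huge boxes. The hypergraph is $K^r_{t,\ldots,t}$-free, and it has $\Omega(t^2mf_d(16m)\,n^{r-2})=\Omega(tn^{r-1}f_d(16n/t))$ hyperedges.
\end{proof}

\appendix

\section{The Cutting and Clipping Lemmas}\label{app}

We use Frederickson's theorem~\cite{Fre87} in the following form. If $G$ is a planar graph with $V$ vertices and $1\le q\le V$, then its edges can be partitioned into $O(V/q)$ subgraphs, each with $O(q)$ vertices, of which $O(\sqrt q)$ are shared with other subgraphs. These subgraphs need not be connected.

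\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Turn $\bigcup\Gamma$ into a simple plane graph by placing vertices at the crossings and subdividing, so that each curve carries at least $L$ vertices. Add polygonal edges inside faces to make the graph connected. The resulting graph $G$ has $O(sL^2)$ vertices.

Apply Frederickson's theorem with $q=(c\theta L)^2$, for a small constant $c>0$, and let $Q$ be one of the $O(s/\theta^2)$ subgraphs. A component of $\gamma\cap Q$ either is the whole curve $\gamma$ or contains a shared vertex. Each vertex lies on at most two curves. Hence $\kappa(Q)=O(q/L+\sqrt q)$, which is at most $\omega:=\theta L/4$ if $c$ is small enough.

Call the connected components of these subgraphs \emph{pieces}, and give each piece its value of $\kappa$ as a weight. Each weight is at most $\omega$, and the total weight is $O(\omega s/\theta^2)$. The intersection graph of the pieces is connected. Fix a rooted spanning tree of it.

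As long as the proper descendants of some node have total weight greater than $\omega$, take a lowest such node $v$. The subtree of each child of $v$ has weight at most $2\omega$, so some collection of these subtrees has total weight in $(\omega,3\omega]$. Output the union of their pieces together with the piece $v$, and delete these subtrees, keeping $v$. When no such node remains, output the union of the remaining pieces, whose weight is at most $2\omega$.

There are $O(s/\theta^2)$ outputs. They are connected and cover $G$. Since $\kappa$ is subadditive, each has $\kappa\le4\omega=\theta L$. Finally, join each given point that is not on $G$ to a vertex of $G$, by a polygonal arc inside its face. Add this arc to an output that contains the vertex. This does not change $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clip}]
By the Schoenflies theorem, we may assume that $U$ is the closed unit disc. If $a\subset U$, let $\hat a=a$. If $U\subset a$, let $\hat a$ be a disc about the origin of radius greater than $5$, with different radii for different regions $a$.

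Otherwise, $a'$ is a Jordan region whose boundary alternates between arcs of $\partial a$ and arcs of $\partial U$. For an arc $J$ of the latter kind and $x\in J$, let $h_J(x)$ be the distance along $J$ from $x$ to the nearer end of $J$. We form $\hat a$ by attaching to $a'$, along each such $J$, the \emph{tent}
\[
\{\rho x: x\in J,\ 1\le\rho\le1+h_J(x)\}.
\]
The result is a Jordan region. In all cases $a'\subseteq\hat a$, and the radial retraction of the plane onto $U$ maps $\hat a$ onto $a'$. This proves assertion~1.

Consider the roofs of the tents over arcs $J,J'$ that belong to different regions. By general position, the four endpoints are distinct. Over a component of $J\cap J'$ that is all of $J$ or all of $J'$, the roofs are disjoint. Over any other component, they meet exactly once, above its midpoint, where one roof is rising and the other is falling. In particular, no three roofs are concurrent, and the regions $\hat a$ are in general position.

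It remains to prove assertion~2. We may assume that neither $a$ nor $b$ contains $U$. Put $Q=a'\cap b'$. By the above, the crossings of $\partial\hat a$ and $\partial\hat b$ correspond bijectively to the following objects, which we call \emph{gates}:
\begin{itemize}
\item the crossings of $\partial a$ and $\partial b$ that lie in $Q$;
\item the components of $Q\cap\partial U$ with one end on $\partial a$ and the other on $\partial b$.
\end{itemize}
If $\partial a\cap\partial b=\emptyset$, then $a$ and $b$ are nested or disjoint, and there are no gates. So suppose that the boundaries cross twice. Then $a\cup b$ is a Jordan region. So is the lens $\Lambda=a\cap b$, which is bounded by an arc of $\partial a$ and an arc of $\partial b$ that meet at two corners.

We first show that $Q$ is connected or empty. Let $X=a\cap U$ and $Y=b\cap U$; these are subcomplexes of a triangulation of $U$. The complement of $X\cup Y$ is the union of the exteriors of $a\cup b$ and of $U$, so it is connected. Thus $H_1(X\cup Y)=0$. By the Mayer--Vietoris sequence, the map $H_0(X\cap Y)\to H_0(X)\oplus H_0(Y)$ is injective. Hence at most one component of $X\cap Y$ lies in both $a'$ and $b'$, as claimed.

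The gates of the first kind are corners of $\Lambda$. Those of the second kind are pairwise disjoint cross-cuts of $\Lambda$, each separating the two corners. So the gates are linearly ordered along $\Lambda$. If there were three gates, the middle one would be a cross-cut $g\subset\partial U$ that separates the other two in $\Lambda$. But in a neighbourhood of $g$, the set $U\cap\Lambda$ lies on only one side of $g$. The connected set $Q\subseteq U\cap\Lambda$ therefore cannot have points strictly on both sides of $g$, a contradiction. Thus there are at most two gates, which proves assertion~2.
\end{proof}

\end{document}
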